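\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Character sums over long intervals]{A power saving in the mean value Burgess estimate for long intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive character to a cube-free modulus $q$. We show that the fourth powers of the maximal sums of $\chi$ over disjoint subintervals of $[1,q]$ of length $H$ add up to $O(q^{4/3+\epsilon}H)$. This saves a power of $q$ over Shao's bound $q^{3/4+\epsilon}H^2$ once $H$ exceeds $q^{7/12}$ by a power of $q$, prime moduli included. It belongs to a family of estimates that give new power savings for all lengths $H=q^{\theta}$ with $7/12<\theta<3/4$. For prime $q$ and moments of order at least four, we also replace the factor $q^{\epsilon}$ in Shao's theorem by $\log q$ throughout its range, and by a constant on average over dyadic $H$.
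\end{abstract}

\maketitle

\section{Introduction}

For a primitive Dirichlet character $\chi$ modulo $q>1$, put
\[ S(N;H)=\sum_{N<n\leq N+H}\chi(n). \]
If $q$ is cube-free or $r\leq 3$, then Burgess's inequality \cite{Bu1,Bu2} gives
\[ S(N;H)\ll_{\epsilon,r}H^{1-1/r}q^{(r+1)/(4r^2)+\epsilon} \]
for every $N$. We study how many such sums can be large at the same time. For positive integers $r$ and $H\leq q$, let
\[ \cS_r(H)=\max\sum_{j=1}^J\max_{h\leq H}|S(N_j;h)|^{2r}, \]
where the outer maximum is over all $J$ and all integers $0\leq N_1<\cdots<N_J<q$ with $N_{j+1}-N_j\geq H$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $r\geq 2$ and $k\geq 1$ be integers and let $\epsilon>0$. If $q$ is cube-free, then for every positive integer $H\leq q$,
\begin{equation}\label{main}
\cS_r(H)\ll_{\epsilon,r,k}q^{r+\epsilon}\Big(\frac HQ\Big)^{1/k},\qquad\text{where }Q=q^{\frac34-\frac1{4k(2r-1)}}.
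\end{equation}
In particular,
\begin{equation}\label{fourth}
\cS_2(H)\ll_{\epsilon}q^{4/3+\epsilon}H.
\end{equation}
\end{theorem}

Mean values of this kind were studied by Friedlander and Iwaniec \cite{FI}, Gallagher and Montgomery \cite{GM}, and Heath-Brown \cite{HB}. Answering a question from \cite{HB}, Shao \cite[Theorem 1.1]{Shao} proved that
\begin{equation}\label{shao}
\cS_r(H)\ll_{\epsilon,r}q^{1/2+1/(2r)+\epsilon}H^{2r-2}.
\end{equation}
This holds without restriction for $r=1$, and for $H\geq q^{1/(2r)}$ if $q$ is cube-free or $r\leq 3$. When $H\geq q^{1/2}$, the cases $r\geq3$ follow from the case $r=2$, which reads $\cS_2(H)\ll q^{3/4+\epsilon}H^2$. The bound \eqref{fourth} is smaller by the factor $H/q^{7/12}$.

For long intervals there is a second known estimate to compare with. Let $q$ be prime and $\rho\geq2$ an integer. Burgess \cite{Bu3} bounded partial Gaussian sums of length $X$ by $X^{1-1/\rho}q^{1/(4\rho-4)+\epsilon}$; see also \cite{FI,HBP}. Inserting this into P\'olya's Fourier expansion gives
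\begin{equation}\label{point}
S(N;H)\ll_{\epsilon,\rho} q^{1/2+\epsilon}\Big(Hq^{-\frac34+\frac1{4(\rho-1)}}\Big)^{1/\rho}.
\end{equation}
For $k=1$ and $\rho=2r$, Theorem \ref{thm:main} says that the whole sum of $\rho$-th powers obeys the bound that \eqref{point} gives for one term. On the other hand, \eqref{point} and the case $r=1$ of \eqref{shao} only give
\begin{equation}\label{combined}
\cS_2(H)\ll_{\epsilon,\rho} q^{2+\epsilon}\Big(Hq^{-\frac34+\frac1{4(\rho-1)}}\Big)^{2/\rho}.
\end{equation}
For $H\geq q^{1/2}$ this can beat $q^2$ only if $\rho\geq3$. In that case $k=\lceil(\rho-1)/3\rceil$ satisfies $3k\geq\rho-1$ and $1/k>2/\rho$. Consequently, if $H=q^{\theta}$ with $7/12<\theta<3/4$ fixed, Theorem \ref{thm:main} saves a power of $q$ over \eqref{shao}, over \eqref{combined} for all $\rho$, and over the bound $\cS_2\leq\cS_1^2\ll q^{2+\epsilon}$. At $\theta=5/8$, for example, the exponents of $q$ given by \eqref{shao}, \eqref{combined} and \eqref{fourth} are $2$, $2-1/40$ and $2-1/24$.

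One expects that $\cS_r(H)\ll q^{1+\epsilon}H^{r-1}$ for all $H$. We do not prove this, and we obtain no power saving over \eqref{shao} for $H\leq q^{7/12}$. The exponent $7/12$ is exactly where \eqref{point} starts to beat Burgess's inequality. Lowering it would thus give, already for $J=1$, a better bound for an arbitrary interval to a prime modulus than any we know of. (The zero-free half-plane announced in \cite{OAI} has strong consequences for $N=0$, but we see no way to apply it to general $N$.) For prime moduli we can prove a smaller improvement that covers short intervals as well.

\begin{theorem}\label{thm:log}
Let $q$ be prime and $r\geq2$. Let $H_1,\ldots,H_I$ be integers in $[q^{1/(2r)},q]$ with $H_{i+1}\geq 2H_i$. Then
\[ \sum_{i=1}^I\frac{\cS_r(H_i)}{H_i^{2r-2}}\ll_r q^{1/2+1/(2r)}\log q. \]
\end{theorem}

Taking $I=1$ replaces $q^{\epsilon}$ in \eqref{shao} by $\log q$. Taking $I\asymp\log q$ shows that \eqref{shao} holds with $\epsilon=0$ on average over dyadic lengths. For a single interval, smaller powers of the logarithm are known \cite{BMT}, and Kerr, Punch and Trudgian \cite{KPT} have recently removed it when $N=0$.

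Theorem \ref{thm:main} has the following consequence for unions of intervals.

\begin{corollary}\label{cor:main}
Let $q$ be cube-free, and let $A\subset[1,q]$ be a union of $s$ disjoint intervals of integers, of arbitrary lengths. Then for every $\epsilon>0$,
\[ \sum_{n\in A}\chi(n)\ll_{\epsilon}s^{1/2}|A|^{1/4}q^{1/3+\epsilon}. \]
\end{corollary}

For fixed $\eta>0$, this saves a power over the P\'olya--Vinogradov-type bound $(sq)^{1/2}$ whenever $|A|\leq q^{2/3-\eta}$, whatever the value of $s$. The same deduction from \eqref{shao} with $r=2$ reaches $|A|\leq q^{5/8-\eta}$. The corollary does not change Shao's threshold $|A|s^{-1/2}>q^{1/4+\epsilon}$ for beating the trivial bound.

To prove Theorem \ref{thm:main} we first pass to the Fourier side. The starting points $N_j$ then become frequencies of one short polynomial
\[ T_X(\alpha)=\sum_{1\leq m\leq X}\chi(m)e(m\alpha), \]
with $X$ of size about $q/H$. The problem is reduced to the following estimate.

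\begin{proposition}\label{prop:main}
Let $q$ be cube-free, let $r\geq2$ and $k\geq1$, and put $B=\lceil q^{1/(2k(2r-1))}\rceil$. For $1\leq X\leq q$ and $\epsilon>0$,
\[ \int_0^1|T_X(\alpha)|^{2r}\,d\alpha\ll_{\epsilon,r,k}q^{\epsilon}X^{2r-1}\bigg(B^{1-r}+\Big(\frac{q^{1/2}B}{X^2}\Big)^{1/(2k)}\bigg). \]
\end{proposition}

We apply Burgess's method to this integral as a whole, so that all frequencies are treated together. Integration over the frequency imposes a linear equation on the shifts, as in the work on mixed sums in \cite{Bu3,HBP}. The additional step is to remove the diagonal solutions of that equation and then take a $2k$-th moment of what remains.

We write $e(x)=\exp(2\pi ix)$ and $\hat f(m)=\int_0^1f(\alpha)e(-m\alpha)\,d\alpha$, and $\|f\|$ always denotes the norm in $L^{2r}(\R/\Z)$. Implied constants may depend on $r$, $k$ and $\epsilon$, and $\epsilon$ may change from line to line. We may therefore assume that $q$ is large.

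Section \ref{sec:prep} collects standard tools. Section \ref{sec:prop} contains the proof of Proposition \ref{prop:main}. The two theorems are proved in Sections \ref{sec:thm} and \ref{sec:log}, and the corollary in Section \ref{sec:cor}.

\section{Preparations}\label{sec:prep}

Fix $r\geq2$ and put
\[ \cM(h)=\sum_{n\bmod q}|S(n;h)|^{2r}. \]
The first lemma is the Rademacher--Menshov argument used in \cite{GM,HB}, arranged so that no logarithm is lost.

\begin{lemma}\label{lem:max}
For $1\leq H\leq q$ we have $\cM(H)\leq H\cS_r(H)$ and
\[ \cS_r(H)^{1/(2r)}\ll\sum_{h=2^i\leq2H}\Big(\frac{\cM(h)}h\Big)^{1/(2r)}, \]
where $i$ runs over non-negative integers.
\end{lemma}

\begin{proof}
For the first claim, split $[0,q)$ into residue classes modulo $H$. For the second, let $S^*(n)=\max_{h\leq2H}|S(n;h)|$. If $N_j-H<n\leq N_j$, then $\max_{h\leq H}|S(N_j;h)|\leq2S^*(n)$. These ranges of $n$ together cover each residue modulo $q$ at most twice, so
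\[ \cS_r(H)\ll H^{-1}\sum_{n\bmod q}S^*(n)^{2r}. \]
Cutting an interval according to the binary expansion of its length gives
\[ S^*(n)\leq\sum_{h=2^i\leq2H}\Big(\sum_{0\leq v<2H/h}|S(n+vh;h)|^{2r}\Big)^{1/(2r)}. \]
Now apply Minkowski's inequality in $n$.
\end{proof}

By a theorem of M.~Riesz \cite[Chapter VII]{Z}, the Fourier projections onto intervals of integers are uniformly bounded on $L^{2r}(\R/\Z)$. By partial summation, if $w$ has supremum and total variation at most $C$ on a finite interval $I\subset\Z$, then
\begin{equation}\label{riesz}
\Big\|\sum_{m\in I}w(m)\hat f(m)e(m\alpha)\Big\|\ll C\|f\|.
\end{equation}

Let $\Theta$ be the function of period $1$ with $\Theta(x)=S(0;\lfloor qx\rfloor)$ for $x\geq0$. Since $\chi$ is primitive, direct integration gives P\'olya's formula
\begin{equation}\label{polya}
\hat\Theta(m)=\frac{\tau(\chi)\bar\chi(-m)}{2\pi im}\qquad(m\neq0),
\end{equation}
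where the Gauss sum $\tau(\chi)$ has modulus $q^{1/2}$. From now on $M$ runs over $\frac12,1,2,4,\ldots$, and
\[ \Theta_M(x)=\sum_{M<|m|\leq2M}\hat\Theta(m)e(mx). \]

\begin{lemma}\label{lem:fourier}
For every positive integer $h$,
\[ \cM(h)^{1/(2r)}\ll q^{1/(2r)}\sum_M\min\Big(1,\frac{hM}q\Big)\|\Theta_M\|. \]
Moreover $\|\Theta_M\|\ll q^{1/2}M^{-1}\|T_{2M}\|$.
\end{lemma}

\begin{proof}
We have $\Theta(x+h/q)-\Theta(x)=S(\lfloor qx\rfloor;h)$, and hence
\[ \cM(h)=q\,\|\Theta(\cdot+h/q)-\Theta\|^{2r}. \]
The series $\sum_M\Theta_M$ converges to $\Theta-\hat\Theta(0)$ in $L^{2r}$. The norm of $\Theta_M(\cdot+h/q)-\Theta_M$ is at most $2\|\Theta_M\|$. It is also $O(hMq^{-1}\|\Theta_M\|)$, by \eqref{riesz} with $w(m)=e(mh/q)-1$. This proves the first claim. The second follows from \eqref{polya} and \eqref{riesz} with $w(m)=1/m$.
\end{proof}

We also need a form of Burgess's bound for complete sums \cite{Bu1}. Here $\chi^{-1}$ means $\bar\chi$, and $\omega(q)$ is the number of primes dividing $q$.

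\begin{lemma}\label{lem:weil}
Let $q$ be cube-free, let $b_1,\ldots,b_K$ be integers, and let $\sigma_1,\ldots,\sigma_K\in\{\pm1\}$. Call a prime $p\mid q$ \emph{bad} if for every $i$ there is $i'\neq i$ with $b_i\equiv b_{i'}\pmod p$. Then
\[ \Big|\sum_{x\bmod q}\prod_{i=1}^K\chi^{\sigma_i}(x+b_i)\Big|\leq K^{\omega(q)}q^{1/2}\prod_{p\text{ bad}}p. \]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $q=p$ or $q=p^2$. The bound is trivial if $p$ is bad, so suppose that some $b_i$ is incongruent modulo $p$ to all the others. For $q=p$ the result is Weil's bound \cite[Theorem 11.23]{IK}.

For $q=p^2$, primitivity gives $\chi(1+pz)=e(cz/p)$ with $p\nmid c$. Write $x=x_0+py$ with $0\leq x_0,y<p$. The sum over $y$ vanishes unless all the $x_0+b_i$ are units and $\sum_i\sigma_i/(x_0+b_i)=0$ in $\F_p$. This rational function of $x_0$ has a pole with residue $\pm1$, so it is nonzero and has fewer than $K$ zeros. The sum is therefore at most $Kp$ in modulus.
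\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

For $x$ modulo $q$, define
\[ W(x)=\int_0^1\Big|\sum_{b=1}^{2B}\chi(x+b)e(b\theta)\Big|^{2r}d\theta. \]
By orthogonality, $W(x)$ is the sum of $\prod_{i\leq r}\chi(x+b_i)\bar\chi(x+b_{r+i})$ over the solutions of
\begin{equation}\label{linear}
b_1+\cdots+b_r=b_{r+1}+\cdots+b_{2r}
\end{equation}
with $1\leq b_i\leq2B$. Call a solution \emph{diagonal} if $(b_{r+1},\ldots,b_{2r})$ is a permutation of $(b_1,\ldots,b_r)$. Let $U(x)$ be the contribution of the non-diagonal solutions. Then $U(x)$ is real, and
\begin{equation}\label{WU}
W(x)\leq r!(2B)^r+U(x).
\end{equation}

\begin{lemma}\label{lem:moment}
With $D=k(2r-1)$, we have
\[ \sum_{x\bmod q}U(x)^{2k}\ll q^{\epsilon}\big(qB^D+q^{1/2}B^{2D}\big). \]
\end{lemma}

\begin{proof}
Expanding the power gives complete sums as in Lemma \ref{lem:weil}, with $K=4kr$. They are indexed by vectors $\mathbf b\in\{1,\ldots,2B\}^K$ made of $2k$ blocks, each of which is a non-diagonal solution of \eqref{linear}. For a prime $p\mid q$, let $\pi_p$ be the partition of $\{1,\ldots,K\}$ according to the residues of the $b_i$ modulo $p$. There are $O(q^{\epsilon})$ possible systems $(\pi_p)_{p\mid q}$. It therefore suffices to treat the set $\cC$ of vectors giving one fixed system, and we may assume that $\cC$ is non-empty.

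Let $d$ be the product of the bad primes exceeding $r$. It depends only on the system. Each complete sum attached to $\cC$ is $O(q^{1/2+\epsilon}d)$ by Lemma \ref{lem:weil}, and is trivially at most $q$ in modulus.

For $p\mid d$, let $t_p$ be the number of blocks that become diagonal modulo $p$. This too is determined by $\pi_p$. Let $V_p\subset\F_p^K$ be the space of vectors that are constant on each part of $\pi_p$ and satisfy \eqref{linear} in each block. We claim that
\begin{equation}\label{dim}
\dim V_p\leq D+t_p/2.
\end{equation}
Suppose that $\pi_p$ has $v$ parts. Take one variable for each part. The $2k$ equations then have a $2k\times v$ matrix, of rank $w$ over $\F_p$ say, and $\dim V_p=v-w$. The entries are integers of absolute value at most $r<p$, so exactly $2k-t_p$ rows are nonzero modulo $p$. Choose $w$ columns that span the column space. Every nonzero row has a nonzero entry in one of these columns, so the corresponding $w$ parts contain at least $2k-t_p$ indices in total. Since $p$ is bad, each other part contains at least two indices. Hence $4kr\geq2k-t_p+2(v-w)$, which is \eqref{dim}.

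Let $V\subset\R^K$ be the real span of $\cC$. Its dimension is at most $K-2k=2D$. If $\dim V\leq D$, then $|\cC|\ll B^D$, and $\cC$ contributes $O(qB^D)$. So assume that $\dim V=D+j$ with $1\leq j\leq D$. Write $d=d_1d_2$, where $d_1$ is the product of the primes $p\mid d$ with $t_p<2j$.

Let $\Lambda$ be the lattice generated by $\cC$, and let $\Lambda_0=V\cap\Z^K$. The image of $\Lambda_0$ in $\F_p^K$ has dimension $D+j$, because $\Lambda_0$ is a direct summand of $\Z^K$. The image of $\Lambda$ lies in $V_p$. For $p\mid d_1$ these images differ by \eqref{dim}, and so $p$ divides the index $[\Lambda_0:\Lambda]$. Since $\Lambda_0$ has covolume at least $1$ in $V$, the covolume of $\Lambda$ is at least $d_1$. As $\Lambda$ contains $D+j$ independent vectors of length $O(B)$, its Voronoi cells in $V$ have diameter $O(B)$. Comparing volumes, we get
\begin{equation}\label{count}
|\cC|\ll B^{D+j}/d_1.
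\end{equation}

We next show that $d_2\ll B^{D-j}$. We may assume that $d_2>1$, which forces $j\leq k$. Fix $\mathbf b\in\cC$. For each of its blocks, the polynomial
\[ \prod_{i\leq r}(z+b_i)-\prod_{i\leq r}(z+b_{r+i}) \]
is nonzero, and so has a nonzero coefficient of size $O(B^r)$. This coefficient is divisible by each prime modulo which the block is diagonal. The product of these $2k$ coefficients is thus divisible by $d_2^{2j}$, whence $d_2\ll B^{kr/j}$. Since $1\leq j\leq k$ and $r\geq2$, we have
\[ j+kr/j\leq1+kr\leq D. \]
Thus $d_2\ll B^{D-j}$. Together with \eqref{count} this gives $|\cC|\,d\ll B^{2D}$, so $\cC$ contributes $O(q^{1/2+\epsilon}B^{2D})$.
\end{proof}

We now prove the proposition. Parseval's identity and the bound $|T_X|\leq X$ give, for all $X\geq1$,
\begin{equation}\label{trivial}
\|T_X\|^{2r}\leq X^{2r-1}.
\end{equation}
We may therefore assume that $X>q^{1/4}$. Put $Y=\lceil X/B\rceil$. Since $B\leq2q^{1/6}$, we have $Y\asymp X/B\gg q^{1/12}$. The number of integers $a\in(Y,2Y]$ coprime to $q$ is thus
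\[ Y\varphi(q)/q+O(2^{\omega(q)})\gg Yq^{-\epsilon}. \]

Fix such an $a$, and write
\[ T_X(\alpha)=\sum_{u=0}^{a-1}e(u\alpha)g_u(a\alpha),\qquad g_u(\theta)=\sum_{b:\,1\leq u+ab\leq X}\chi(u+ab)e(b\theta). \]
Since $aB>X$, the variable $b$ runs over a subinterval of $[0,B-1]$. Parseval's identity modulo $a$ gives
\[ \sum_{c=0}^{a-1}\Big|T_X\Big(\frac{\theta+c}a\Big)\Big|^2=a\sum_{u=0}^{a-1}|g_u(\theta)|^2. \]
Using $\sum|z_c|^{2r}\leq(\sum|z_c|^2)^r$ and then H\"older's inequality, we obtain
\begin{align*}
\|T_X\|^{2r}&=\frac1a\int_0^1\sum_{c=0}^{a-1}\Big|T_X\Big(\frac{\theta+c}a\Big)\Big|^{2r}d\theta\\
&\leq a^{r-1}\int_0^1\Big(\sum_{u=0}^{a-1}|g_u(\theta)|^2\Big)^rd\theta\leq a^{2r-2}\sum_{u=0}^{a-1}\|g_u\|^{2r}.
\end{align*}

Let $\bar a$ be the inverse of $a$ modulo $q$. For $1\leq t\leq B$ put $n=at-u$. Then
\[ \chi(u+ab)=\chi(a)\chi(-n\bar a+b+t), \]
and $b+t$ runs over a subinterval of $[1,2B]$. By \eqref{riesz}, $\|g_u\|^{2r}\ll W(-n\bar a)$. As $u$ and $t$ vary, $n$ takes each value in $[1,aB]$ once. Averaging over $t$ and $a$, we find that
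\begin{equation}\label{amplified}
\|T_X\|^{2r}\ll q^{\epsilon}\,\frac{Y^{2r-3}}B\sum_{x\bmod q}\nu(x)W(x).
\end{equation}
Here $\nu(x)$ counts the pairs $(a,n)$ with $Y<a\leq2Y$, $(a,q)=1$, $1\leq n\leq2YB$ and $ax\equiv-n\pmod q$.

Put $Z=Y^2B\asymp X^2/B$. Then
\[ \sum_x\nu(x)\leq2Z,\qquad\sum_x\nu(x)^2\ll q^{\epsilon}Z(1+Z/q). \]
Indeed, the second sum counts solutions of $n_1a_2\equiv n_2a_1\pmod q$. Given $n_1$ and $a_2$, there are $O(1+Z/q)$ possible values of the positive integer $n_2a_1$, and each has $O(q^{\epsilon})$ divisors.

Our choice of $B$ gives $B^D\geq q^{1/2}$, so the second term in Lemma \ref{lem:moment} dominates. By H\"older's inequality,
\begin{align*}
\sum_x\nu(x)|U(x)|&\leq\Big(\sum_x\nu(x)\Big)^{1-\frac1k}\Big(\sum_x\nu(x)^2\Big)^{\frac1{2k}}\Big(\sum_xU(x)^{2k}\Big)^{\frac1{2k}}\\
&\ll q^{\epsilon}ZB^{2r-1}\big(q^{1/2}Z^{-1}+q^{-1/2}\big)^{1/(2k)}.
\end{align*}
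Also $q^{-1/(4k)}\ll B^{1/2-r}\leq B^{1-r}$. Hence \eqref{WU} and \eqref{amplified} give
\[ \|T_X\|^{2r}\ll q^{\epsilon}(YB)^{2r-1}\Big(B^{1-r}+(q^{1/2}/Z)^{1/(2k)}\Big). \]
Since $YB\asymp X$, this proves Proposition \ref{prop:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Note that $q^{2/3}\leq Q\leq q^{3/4}$. If $H\geq Q$, the theorem follows from $\cS_r(H)\leq\cS_1(H)^r\ll q^{r+\epsilon}$. If $H<Q$, then by Lemma \ref{lem:max} it suffices to show that
\begin{equation}\label{goal}
\cM(h)/h\ll q^{r+\epsilon}(h/Q)^{1/k}\qquad(1\leq h\leq2Q).
\end{equation}
There are three ranges of $h$. In the first two we use $\cM(h)/h\leq\cS_r(h)$ and Shao's theorem.

If $h\leq q^{1/4}$, then \eqref{shao} with $r=1$ gives
\[ \cS_r(h)\leq h^{2r-2}\cS_1(h)\ll q^{1+(2r-3)/4+\epsilon}h\leq q^{r-3/4+\epsilon}h. \]
This suffices, because $hq^{-3/4}\leq h/Q\leq(h/Q)^{1/k}$.

If $q^{1/4}<h\leq q^{7/12}$, then \eqref{shao} with $r=2$ gives
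\[ \cS_r(h)\leq\cS_2(h)^{r/2}\ll q^{r+\epsilon}(hq^{-5/8})^r. \]
We need $(hq^{-5/8})^r\leq(h/Q)^{1/k}$. Since $r>1/k$, it is enough to check this at $h=q^{7/12}$, where it reads
\[ \frac1{6k}-\frac1{4k^2(2r-1)}\leq\frac r{24}. \]
This is clear for $rk\geq4$. In the remaining cases $(r,k)=(2,1)$ and $(3,1)$ it says that $1/12\leq1/12$ and $7/60\leq1/8$.

Finally let $h>q^{7/12}$. Then $h/Q\geq q^{-1/6}$. Since $(r-1)/(2r-1)\geq1/3$, it follows that
\begin{equation}\label{diag}
B^{1-r}\leq q^{-1/(6k)}\leq(h/Q)^{1/k}.
\end{equation}
Put $y=hM/q$ and
\[ F=q^{1/2}\Big(\frac hq\Big)^{1/(2r)}\Big(\frac hQ\Big)^{1/(2rk)}. \]
We have $q^{1/4}B^{1/2}\asymp q/Q$. For $2M\leq q$, Lemma \ref{lem:fourier}, Proposition \ref{prop:main} and \eqref{diag} therefore give
\begin{align*}
\|\Theta_M\|&\ll q^{1/2+\epsilon}M^{-1/(2r)}\bigg(B^{1-r}+\Big(\frac q{QM}\Big)^{1/k}\bigg)^{1/(2r)}\\
&\ll q^{\epsilon}Fy^{-1/(2r)}\big(1+y^{-1/(2rk)}\big).
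\end{align*}
Multiply by $\min(1,y)$ and sum over $M$. Since $1/(2r)+1/(2rk)\leq1/2$, the terms decay geometrically on both sides of $y=1$, and the total is $O(q^{\epsilon}F)$.

For $2M>q$ we use \eqref{trivial} in place of the proposition. This gives
\[ \sum_{M>q/2}\|\Theta_M\|\ll q^{1/2-1/(2r)}\leq F, \]
because $h(h/Q)^{1/k}\geq1$. Lemma \ref{lem:fourier} now yields $\cM(h)\ll q^{1+\epsilon}F^{2r}$, which is \eqref{goal}. This proves \eqref{main}, and \eqref{fourth} is the case $r=2$, $k=1$.

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

For a prime $\ell$, define
\[ E_{\ell}f(x)=\frac1{\ell}\sum_{c=0}^{\ell-1}f\Big(\frac{x+c}{\ell}\Big), \]
so that $\widehat{E_{\ell}f}(m)=\hat f(\ell m)$. The $L^2$ case of the next lemma is a version, with prime divisors, of the Parseval argument in \cite[Section 3]{Shao}.

\begin{lemma}\label{lem:primes}
If $G$ is a trigonometric polynomial with frequencies in $1\leq|m|\leq q$, then
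\[ \sum_{\substack{\ell<q\\ \ell\text{ prime}}}(\log\ell)\,\|E_{\ell}G\|^{2r}\ll(\log q)\|G\|^{2r}. \]
\end{lemma}

\begin{proof}
Let $\Phi$ be the de la Vall\'ee Poussin kernel of order $q$ with its constant term removed. Its $L^1$ norm is at most $4$, and $0\leq\hat\Phi\leq1$. Moreover $\hat\Phi(m)=1$ for $1\leq|m|\leq q$, while $\hat\Phi(m)=0$ for $m=0$ and for $|m|\geq2q$.

Consider the linear map $f\mapsto(E_{\ell}(f*\Phi))_{\ell}$, where the index $\ell$ carries the weight $\log\ell$. It has norm at most $4$ on $L^{\infty}$. On $L^2$ it has norm at most $(\log2q)^{1/2}$, by Parseval's identity and the inequality $\sum_{\ell\mid m}\log\ell\leq\log|m|$. By the Riesz--Thorin theorem its norm on $L^{2r}$ is $O((\log q)^{1/(2r)})$. Since $G*\Phi=G$, the lemma follows.
\end{proof}

Put $H_0=q^{1/(2r)}$ and $R=qH_0^{1-r}=q^{1/2+1/(2r)}$. We may assume that $H_0>4$. Let $L$ be the power of two with $q/(2H_0)<L\leq q/H_0$. As $q$ is prime, the standard consequence of Weil's bound \cite[Lemma 12.8]{IK} gives
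\begin{equation}\label{short}
\cM(h)\ll qh^r+q^{1/2}h^{2r}\ll qh^r\qquad(h\leq H_0).
\end{equation}

First let $M\geq L$, and put $t=1/(4M)$, so that $qt<H_0/2$. Applying \eqref{riesz} with $w(m)=(e(mt)-1)^{-1}$, we get
\[ \|\Theta_M\|\ll\|\Theta(\cdot+t)-\Theta\|. \]
The difference $\Theta(x+t)-\Theta(x)$ equals $S(\lfloor qx\rfloor;h)$ with $h=\lfloor qt\rfloor$ or $\lceil qt\rceil$. If $qt\geq1$, its norm is $O((qt)^{1/2})$ by \eqref{short}. If $qt<1$, it is bounded by $1$ and vanishes outside a set of measure $qt$, so its norm is at most $(qt)^{1/(2r)}$. Thus
\begin{equation}\label{high}
\sum_{M\geq L}\|\Theta_M\|\ll H_0^{1/2}.
\end{equation}

Next let $M\leq L$, and put $P=L/M$ and $G=\Theta_L+\Theta_{2L}$. Let $\ell\in(P,2P]$ be prime. Then $\ell\leq4L<q$, and $L<\ell|m|\leq4L$ whenever $M<|m|\leq2M$. For these $m$, formula \eqref{polya} gives
\[ \hat\Theta(m)=\ell\chi(\ell)\hat\Theta(\ell m)=\ell\chi(\ell)\widehat{E_{\ell}G}(m). \]
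So $\|\Theta_M\|\ll P\|E_{\ell}G\|$ by \eqref{riesz}. By Chebyshev's estimate,
\[ P^{1-2r}\|\Theta_M\|^{2r}\ll\sum_{P<\ell\leq2P}(\log\ell)\|E_{\ell}G\|^{2r}. \]
Different values of $M$ use disjoint sets of primes. Put
\[ \beta_M=q^{1/(2r)}(M/q)^{1-1/(2r)}\|\Theta_M\|. \]
Then Lemma \ref{lem:primes} and \eqref{high} give
\begin{equation}\label{low}
\sum_{M\leq L}\beta_M^{2r}\ll q(L/q)^{2r-1}H_0^r\log q\leq R\log q.
\end{equation}

For the rest of the proof $h$ runs over powers of two. Put $\gamma_h=(h^{1-2r}\cM(h))^{1/(2r)}$. By Lemma \ref{lem:fourier} and \eqref{high},
\[ \gamma_h\ll\sum_{M\leq L}\min\Big(\frac{hM}q,\frac q{hM}\Big)^{1/(2r)}\beta_M+R^{1/(2r)}\Big(\frac{H_0}h\Big)^{1-1/(2r)}. \]
The coefficients of $\beta_M$ form a matrix with bounded row and column sums, and such a matrix is bounded on sequences with summable $2r$-th powers. Hence \eqref{low} implies that
\[ \sum_{h\geq H_0}\gamma_h^{2r}\ll R\log q. \]
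Finally apply Lemma \ref{lem:max}, using \eqref{short} for $h<H_0$. Since $r\geq2$, we obtain
\[ \Big(\frac{\cS_r(H_i)}{H_i^{2r-2}}\Big)^{1/(2r)}\ll R^{1/(2r)}\Big(\frac{H_0}{H_i}\Big)^{1-1/r}+\sum_{H_0\leq h\leq2H_i}\Big(\frac h{H_i}\Big)^{1-1/r}\gamma_h. \]
The row and column sums are again bounded, because $H_{i+1}\geq2H_i$. Taking $2r$-th powers and summing over $i$ proves Theorem \ref{thm:log}.

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

At the cost of a factor $\log q$, it is enough to treat those intervals whose lengths lie in $[L,2L)$, for one power of two $L\leq q$. Suppose that there are $J$ of them, so that $J\leq s$ and $JL\leq|A|$. Write them in increasing order as $(N_j,N_j+h_j]$ with $0\leq N_j<q$, and put $H=\min(2L,q)$. Then $h_j\leq H$ and $N_{j+2}-N_j\geq H$. Applying \eqref{fourth} to odd and even $j$ separately, we get
\[ \sum_{j=1}^J|S(N_j;h_j)|^4\ll q^{4/3+\epsilon}L. \]
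By H\"older's inequality,
\[ \sum_{j=1}^J|S(N_j;h_j)|\ll J^{1/2}(JL)^{1/4}q^{1/3+\epsilon}\leq s^{1/2}|A|^{1/4}q^{1/3+\epsilon}, \]
as required.

\end{document}
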